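\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pl}{\mathbb{P}_{\lambda}}
\newcommand{\El}{\mathbb{E}_{\lambda}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pu}{p_{\mathsf{u}}}
\newcommand{\pc}{p_{\mathsf{c}}}
\newcommand{\ps}{p_{\mathsf{s}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
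\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\wired}{\phi^{\mathrm{w}}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\emp}{emp}
\DeclareMathOperator{\tr}{tr}

\title{Entropy Factorization and Logarithmic Mixing in the Low-Temperature Potts Model on Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze the standard Markov chains for the ferromagnetic $q$-state Potts model and its random-cluster representation on the random $\Delta$-regular graph. In terms of the edge parameter $p$, the Swendsen--Wang dynamics is known to mix in $O(\log n)$ steps below the tree uniqueness threshold $\pu$, and to be exponentially slow between $\pu$ and a second threshold $\ps$. At the low temperatures $p>\ps$, only polynomial bounds were available.

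We prove that the Swendsen--Wang dynamics mixes in $O(\log n)$ steps, from every initial state, for all $q\ge2$, $\Delta\ge3$ and $p>\ps$. The proof rests on an entropy factorization that holds within every stable phase of the model, has a constant independent of $n$, and needs no correlation decay under pinnings. We obtain it by representing each phase, including the ordered ones, as a subcritical percolation. The same inequality has two further consequences. The random-cluster dynamics started with all edges open mixes in $O(n\log n)$ steps for all $p$ above the order--disorder threshold, where the best bound covering all $q$ was $n^{3/2+o(1)}$. The Potts Glauber dynamics has the optimal mixing time $\Theta(n\log n)$ for all $p<\pu$.
\end{abstract}

\section{Introduction}

This paper concerns the speed of Markov chain sampling for the ferromagnetic Potts model on random regular graphs. Let $G=(V,E)$ be a graph on $n$ vertices, let $q\ge2$ be an integer, let $p\in(0,1)$, and put $w=p/(1-p)$. The Edwards--Sokal measure~\cite{ES} on pairs $\sigma\in[q]^V$, $A\subseteq E$ is
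\begin{equation}\label{eq:ES}
\mu(\sigma,A)\propto w^{|A|}\prod_{uv\in A}\one\{\sigma_u=\sigma_v\}.
\end{equation}
Its spin marginal is the Potts model at inverse temperature $\log(1+w)$, which is the Ising model when $q=2$. Its edge marginal is the random-cluster model; see~\cite{Grimmett}. We write $\mu$ for both marginals as well. Edges in $A$ are called open, and components of $(V,A)$ are called clusters.

The \emph{Swendsen--Wang dynamics}~\cite{SW} alternates between the two conditional laws of~\eqref{eq:ES}. From $\sigma_t$ it does the following.
\begin{enumerate}\setlength{\itemsep}{2pt}
\item Form $A_{t+1}$ by opening each monochromatic edge of $\sigma_t$ independently with probability $p$.
\item Form $\sigma_{t+1}$ by giving each cluster of $A_{t+1}$ an independent uniform color.
\end{enumerate}
We also consider two chains that change one coordinate at a time. The \emph{Potts Glauber dynamics} resamples the spin of a uniform vertex given the other spins. The \emph{random-cluster dynamics} resamples a uniform edge given the other edges. The mixing time of a chain is the first time at which it is within total variation distance $1/4$ of equilibrium from every initial state.

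On the random $\Delta$-regular graph, three thresholds govern these chains. The first is the uniqueness threshold $\pu$ of the Potts model on the $\Delta$-regular tree. The other two are given by
\[
\frac1{1-\pc}=\frac{q-2}{(q-1)^{1-2/\Delta}-1},\qquad \ps=\frac{q}{\Delta+q-2}.
\]
For $q\ge3$ we have $\pu<\pc<\ps$, and for $q=2$ all three equal $2/\Delta$. The disordered phase is stable below $\ps$, the $q$ ordered phases are stable above $\pu$, and the ordered phases carry almost all of the mass above $\pc$.

Glauber dynamics cannot leave an ordered phase in less than exponential time, so it is slow for every $p>\pu$. Swendsen--Wang moves freely among the ordered phases. It is still exponentially slow for $p\in(\pu,\ps)$, where order and disorder are both stable~\cite{CGGRSV}. Above $\ps$ that obstruction disappears, and on the complete graph the chain then mixes in $\Theta(\log n)$ steps~\cite{LNNP,GSV}. This regime is where the chain has an exponential advantage over Glauber dynamics. It has been hard to analyze on sparse graphs: the chain is not monotone, and adversarial pinnings destroy the correlation decay that the usual proofs of optimal mixing require.

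\subsection{Our results}

Our main theorem gives logarithmic mixing in the whole of this regime.

\begin{theorem}\label{thm:SW}
Fix integers $\Delta\ge3$ and $q\ge2$, and let $p>\ps$. With probability $1-o(1)$ over a random $\Delta$-regular graph on $n$ vertices, the Swendsen--Wang dynamics has mixing time $O(\log n)$.
\end{theorem}

Blanca, Gheissari, Park and Zhang~\cite{BGPZa} proved that the random-cluster measure on the wired tree is unique for $p>\ps$. They deduced an $n^{1+o(1)}$ bound for the random-cluster dynamics when $q\ge C\log\Delta$, and Li~\cite{Li} extended it to all $q>2$. Through Ullrich's comparison~\cite{Ullrich}, these results bound the Swendsen--Wang mixing time by $n^{2+o(1)}$. Logarithmic bounds on sparse graphs were known under correlation decay hypotheses~\cite{BCPSV,BCCPSV}, for the Ising model in a nonzero field~\cite{CJMYZ}, and on random regular graphs for $p<\pu$~\cite{BGPZb}. With~\cite{BGPZb,CGGRSV}, Theorem~\ref{thm:SW} completes the picture away from the two endpoints: mixing takes $O(\log n)$ steps outside $[\pu,\ps]$ and exponential time inside $(\pu,\ps)$.

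Within the slow window, one can still hope to sample quickly from a well-chosen start.

\begin{theorem}\label{thm:RC}
Fix integers $\Delta\ge3$ and $q\ge2$, and let $p>\pc$. There is a constant $C$ such that, with probability $1-o(1)$ over a random $\Delta$-regular graph on $n$ vertices, the random-cluster dynamics started from $A_0=E$ is within total variation distance $o(1)$ of $\mu$ after $Cn\log n$ steps.
\end{theorem}

Efficient sampling for all $p>\pc$ was first achieved for $q$ large in terms of $\Delta$~\cite{HJP,GGS}; the latter paper also treats $p<\pc$, starting from $A_0=\emptyset$. Galanis and \v{S}tefankovi\v{c}~\cite{GS} recently removed the restriction on $q$. Their bound is $n^{3/2+o(1)}$ steps, and it also covers non-integer $q>2$.

The method is not specific to low temperatures.

\begin{theorem}\label{thm:Glauber}
Fix integers $\Delta\ge3$ and $q\ge2$, and let $p<\pu$. With probability $1-o(1)$ over a random $\Delta$-regular graph on $n$ vertices, the Potts Glauber dynamics has mixing time $\Theta(n\log n)$.
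\end{theorem}

The lower bound is due to Hayes and Sinclair~\cite{HS}, and the case $q=2$ to Mossel and Sly~\cite{MS}. For $q\ge3$, the best upper bound was $n(\log n)^{O(1)}$~\cite{BGPZb}.

All three theorems come from one inequality, Theorem~\ref{thm:main}. Let $\cS$ be the set of spin configurations whose local statistics are close to those of a given stable phase. The inequality implies that, for every law $\nu$ on $\cS$ and every partition $V=I_1\cup\dots\cup I_M$,
\begin{equation}\label{eq:intro}
\KL\big(\nu\,\|\,\mu(\cdot\mid\cS)\big)\le C\sum_{j=1}^M\E_\nu\Big[\KL\big(\nu(\cdot\mid\sigma_{I_j^c})\,\|\,\mu(\cdot\mid\sigma_{I_j^c})\big)\Big]+o(1).
\end{equation}
This holds for the disordered phase at all $p<\ps$ and for the ordered phases at all $p>\pu$, whether or not the phase dominates.

\subsection{Proof ideas}

\noindent\textbf{A phase is a subcritical percolation.} \
On the tree, a phase is a tree-indexed Markov chain. Its transition matrix can be written as $(1-\lambda)\Pi+\lambda Q$, where $\Pi$ forgets the current spin. The phase is stable exactly when $(\Delta-1)\lambda<1$. Expanding the Potts weight on $G$ in the same way couples $\sigma$ to a new edge set $\omega$. Up to corrections from cycles, $\omega$ is independent percolation with parameter $\lambda$. So even in an ordered phase, where $A$ has a giant cluster, $\omega$ is subcritical. Rewriting a model around a tree fixed point is a familiar step, for instance in the loop calculus of~\cite{CC}. What we need from it is a probability measure.

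\medskip\noindent\textbf{Entropy factorization within a phase.} \
The entropy of $\sigma$ splits into the entropy of $\omega$ and the entropy of $\sigma$ given $\omega$. We bound the first part by the second, using that $\omega$ is nearly a product measure. The second part is the difficult one. Given $\omega$, clusters of size $\log n$ are rigid, and moving them by local updates loses a factor that grows with $n$.

We avoid this loss by revealing only part of $\omega$. Whenever the exploration of a cluster reaches a large constant size, it leaves the next few layers of edges unrevealed and resumes beyond them. Given what has been revealed, the spins form Markov chains on finite trees, apart from a few extra edges. These chains forget at a uniform rate for \emph{every} outcome of the exploration. The method of Martinelli, Sinclair and Weitz~\cite{MSW} then gives a factorization with a uniform constant.

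The closest earlier idea is in~\cite{BGPZb}, where clusters are softened at high temperature by adding independent edges. As those authors explain, a polylogarithmic loss remains, because adding more edges makes the clusters percolate. Our exploration softens only near large clusters, which are rare enough that nothing percolates.

\medskip\noindent\textbf{Finding the phase.} \
It remains to show that a law outside the phase loses entropy of order $n$ per Swendsen--Wang step. Suppose that the loss is $o(n)$. We show that every local limit is then a random-cluster measure on the wired tree, and the uniqueness theorem of~\cite{BGPZa} identifies it. The wiring comes from the argument of Aizenman, Kesten and Newman~\cite{AKN}, which shows that distinct large clusters rarely touch. The principle that small entropy production forces Gibbs limits goes back to Holley~\cite{Holley}. It is also the basis of the shattering--escape dichotomy of~\cite{BGPZb}.

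\begin{remark}
We prove no matching lower bounds for Theorems~\ref{thm:SW} and~\ref{thm:RC}, and our proofs use that $q$ is an integer. Theorem~\ref{thm:RC} uses monotonicity only to keep the edge density high. We do not know how to replace that step for Swendsen--Wang started from a monochromatic state when $\pc<p\le\ps$.
\end{remark}

\section{Phases as subcritical percolation}\label{sec:prelim}

Put $d=\Delta-1$, and let $\T$ be the infinite $\Delta$-regular tree. The letters $c,C$ denote positive constants that do not depend on $n$, on the graph or on the law $\nu$. They may change from line to line. All $o(1)$ terms are uniform in the same sense, and $n$ is always large.

\subsection{Entropy preliminaries}

Let $\nu\ll\mu$ be any two laws on a finite set, and let $X,Y$ be functions on it. We write $D(X)$ for the relative entropy of the $\nu$-law of $X$ with respect to its $\mu$-law, and set
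\[
D(X\mid Y)=D(X,Y)-D(Y)\ge0.
\]
This is the $\nu$-average of the relative entropies of the conditional laws, so the following standard facts can also be applied conditionally. Appendix~\ref{app} recalls the proofs of the last two; see~\cite{CP} for background.

\begin{enumerate}[(E1)]\setlength{\itemsep}{2pt}
\item If $X$ and $Z$ are $\mu$-independent given $Y$, then $D(X\mid Y)\le D(X\mid Y,Z)$. If $X_1,\dots,X_k$ are $\mu$-independent, then
\[
\sum_iD(X_i)\le D(X_1,\dots,X_k)\le\sum_iD\big(X_i\mid(X_j)_{j\ne i}\big).
\]
\item If $\psi$ is a function of $X$, then $\E_\nu\psi\le D(X)+\log\E_\mu e^\psi$ and $(\E_\nu\psi-\E_\mu\psi)^2\le2\|\psi\|_\infty^2D(X)$. In the other direction, $D(X)\le\sum_x(\nu(X=x)-\mu(X=x))^2/\mu(X=x)$.
\item Let $X$ be the whole configuration. A \emph{factorization} is an inequality $D(X)\le\sum_jc_jD(X\mid Y_j)$, with $c_j\ge0$, that holds for all $\nu$. If it holds for each factor of a product measure, then it holds for the product, with the same $c_j$ and with $Y_j$ replaced by the tuple of the factors' $Y_j$. If $\mu$ is multiplied by a density with values in $[1/b,b]$, then it holds with constants $b^2c_j$.
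\item Let $X$ be the whole configuration and $Z$ a function of it. Then
\[
\sum_z\nu(Z=z)\,D_{\nu(\cdot\mid Z=z)}(X\mid Y)=D_\nu(X\mid Y)+H_\nu(Z\mid Y),
\]
where $H$ is Shannon entropy. In particular, if $\nu(\cE)=\alpha>0$, then
\[
\alpha D_{\nu(\cdot\mid\cE)}(X\mid Y)\le D_\nu(X\mid Y)+\alpha\log(e/\alpha).
\]
\end{enumerate}

\subsection{Properties of random regular graphs}

For $S\subseteq V$, let $e(S)$ be the number of edges inside $S$. If $S$ is connected, put $\cyc(S)=e(S)-|S|+1$. The next lemma is standard, and its proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:graph}
With probability $1-o(1)$, a random $\Delta$-regular graph has the following properties.
\begin{enumerate}[\upshape(G1)]\setlength{\itemsep}{2pt}
\item Every nonempty $S\subseteq V$ has $e(S)\le|S|+C|S|/\log(en/|S|)$.
\item For every $k$, there are at most $k^2d^k\log\log n$ cycles of length $k$.
\item Every $S\subseteq V$ with $|S|\le n/2$ has at least $c|S|$ edges to its complement.
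\end{enumerate}
\end{lemma}

From now on, $G$ is any graph with these properties. Put $\ell_0=\sqrt{\log n}$, and call a cycle \emph{short} if its length is at most $\ell_0$. By (G1),
\begin{equation}\label{eq:small-sets}
e(S)\le|S|\qquad\text{whenever }|S|\le2\ell_0.
\end{equation}
In particular, the short cycles are vertex-disjoint. By (G2), all but $o(n)$ balls of any fixed radius are trees.

Given a configuration $x$ of spins, edges or both, let $\emp(x)$ be the law of its pullback under a uniformly random covering map $\T\to G$. This law records the frequencies of local patterns in $x$, and it is invariant under the automorphisms of $\T$. A \emph{local limit} of random configurations $x_n$ is a subsequential weak limit of $\E[\emp(x_n)]$. We fix a metric for weak convergence that is invariant under permutations of the colors.

\subsection{Tree fixed points and the percolation representation}

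The Potts recursion on the tree is
\[
g(y)=\Big(\frac{(1+w)y+q-1}{y+q-1+w}\Big)^d,\qquad y\ge1,
\]
and $\pu$ is the infimum of those $p$ for which $g(y)>y$ for some $y>1$. A fixed point $y$ is \emph{stable} if $g'(y)<1$. The fixed point $y=1$ is stable exactly when $p<\ps$. For $p>\pu$, the largest fixed point $y^*$ exceeds $1$ and is stable. Indeed, $g$ is bounded, and $g''$ changes sign at most once, from positive to negative~\cite[Appendix B]{BGPZa}. So $g'$ is strictly decreasing to the right of the maximizer of $g(y)-y$.

For a fixed point $y$, put $b=(y,1,\dots,1)/(y+q-1)$ and, for $s,t\in[q]$,
\[
P(s,t)=\frac{(1+w\one\{s=t\})\,b_t}{1+wb_s},\qquad \pi_s=\frac{b_s(1+wb_s)}z,
\]
where $z$ makes $\pi$ a probability vector. Then $P$ is a stochastic matrix reversible for $\pi$. Let $\m_y$ be the law of the stationary $P$-chain indexed by $\T$. The \emph{phase} of $y$ is the set
\[
\cS_\delta=\{\sigma\in[q]^V:\ \emp(\sigma)\text{ is within distance }\delta\text{ of }\m_y\}.
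\]

We use four known facts. Let $\wired$ be the limit of the random-cluster measures on balls of $\T$ with wired boundary. Let $\mathsf e(p)$ be its edge density, and put $\hat p=p/(p+q(1-p))$.
\begin{enumerate}[(T1)]\setlength{\itemsep}{2pt}
\item For $p<\pu$, the only Potts Gibbs measure on $\T$ is $\m_1$~\cite{Haggstrom}.
\item For $p>\pu$, the measure $\wired$ almost surely has an infinite cluster. Giving its infinite clusters color $1$ and its finite clusters independent uniform colors produces $\m_{y^*}$. The density $\mathsf e(p)=p\sum_s\pi_sP(s,s)$ is continuous on $(\pu,1)$. See~\cite{Haggstrom,Grimmett}.
\item Call a law on subsets of $E(\T)$ \emph{wired Gibbs} if it has the following single-edge conditional laws. An edge is open with probability $p$ when both endpoints lie in infinite clusters of the other edges, and with probability $\hat p$ otherwise. Every such law is stochastically dominated by $\wired$. For $p>\ps$, every such law equals $\wired$~\cite[Theorem 1.1]{BGPZa}. (The definition there specifies the conditional laws on all finite sets. These are positive, so the single-edge laws determine them.)
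\item For $p>\pc$ and $\Delta$-regular graphs converging locally to $\T$, we have $\E_\mu|A|/|E|\to\mathsf e(p)$~\cite{BDS}; see also~\cite{BBC}.
\end{enumerate}

We now construct the percolation representation. Let
\[
\kappa_*(s,t)=\frac{P(s,t)}{\pi_t}=\frac{z\,(1+w\one\{s=t\})}{(1+wb_s)(1+wb_t)}.
\]
This kernel is symmetric, positive and nonconstant, and its minimum is attained at each pair $(1,t)$ with $t\ne1$. Write this minimum as $1-\lambda$, so that $0<\lambda<1$, and define
\[
\kappa_0\equiv1,\qquad\kappa_1=\frac{\kappa_*-(1-\lambda)}\lambda,\qquad Q(s,t)=\kappa_1(s,t)\,\pi_t.
\]
Then $Q$ is stochastic and reversible for $\pi$, it has $Q(1,1)=1$, and $P(s,t)=(1-\lambda)\pi_t+\lambda Q(s,t)$. Let $\Pl$ denote independent bond percolation with parameter $\lambda$.

\begin{lemma}\label{lem:rep}
We have $d\lambda=g'(y)$. Moreover, the spin marginal of
\begin{equation}\label{eq:rep}
\hat\mu(\sigma,\omega)=\frac1\cZ\,\Pl(\omega)\prod_{v\in V}\pi_{\sigma_v}\prod_{uv\in\omega}\kappa_1(\sigma_u,\sigma_v),\qquad\omega\subseteq E,
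\end{equation}
is the Potts measure $\mu$. Here $\cZ$ is the normalizing constant.
\end{lemma}

\begin{proof}
Since $Q(1,1)=1$ and $Q(2,1)=0$,
\[
\lambda=P(1,1)-P(2,1)=\frac{(1+w)y}{(1+w)y+q-1}-\frac y{y+q-1+w}=\frac{y\,g'(y)}{d\,g(y)}=\frac{g'(y)}d.
\]
The equation $g(y)=y$ says that $b_s\propto(1+wb_s)^d$, so $\pi_s\propto(1+wb_s)^\Delta$. Summing~\eqref{eq:rep} over $\omega$ gives a multiple of $\prod_v\pi_{\sigma_v}\prod_{uv\in E}\kappa_*(\sigma_u,\sigma_v)$. Because $G$ is $\Delta$-regular, the factors $1+wb_{\sigma_v}$ cancel and the Potts weight remains.
\end{proof}

Given $\sigma$, the edges of $\omega$ are independent, and $uv$ is open with probability $\lambda\kappa_1(\sigma_u,\sigma_v)/\kappa_*(\sigma_u,\sigma_v)$. Applied on $\T$ to $\sigma\sim\m_y$, this rule produces exactly $\Pl$. Given $\omega$, different clusters have independent spins, and a cluster with no open cycle carries a stationary $Q$-chain. The marginal of $\omega$ is $\Pl(\omega)W(\omega)/\cZ$, where $W$ is a product over clusters. A tree contributes $1$ to this product. A cluster with exactly one open cycle $\Gamma$ contributes $\tr Q^{|\Gamma|}\in[1,q]$.

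\section{Entropy factorization within a phase}\label{sec:factorization}

Fix a stable fixed point $y$, so that $d\lambda<1$. Given a partition $V=I_1\cup\dots\cup I_M$ and a law $\nu$ on $[q]^V$, define
\[
\cL(\nu)=\sum_{j=1}^MD(\sigma\mid\sigma_{I_j^c}),
\]
where entropies are relative to the Potts measure. The goal of this section is the following form of~\eqref{eq:intro}.

\begin{theorem}\label{thm:main}
There are $C,\delta_0>0$, depending only on $\Delta,q,p$ and $y$, such that for all $0<\delta\le\delta_0$, all partitions and all $\nu$,
\[
\KL(\nu\,\|\,\mu)+\log\mu(\cS_\delta)\le C\,\cL(\nu)+Cn\,\nu(\cS_\delta^c)+o(1).
\]
\end{theorem}

Extend $\nu$ to $\hat\nu(\sigma,\omega)=\nu(\sigma)\hat\mu(\omega\mid\sigma)$, and let $\hat\nu_\omega$ be the law of $\omega$ under $\hat\nu$. In this section, clusters are those of $\omega$, and $D$ compares $\hat\nu$ with $\hat\mu$ unless we say otherwise. Thus $D(\sigma,\omega)=D(\sigma)$. We compare $\hat\nu_\omega$ with the law that keeps only the corrections from short cycles:
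\[
\rho(\omega)=\frac{\Pl(\omega)W_0(\omega)}{\cZ_0},\qquad W_0(\omega)=\prod_{\text{short cycles }\Gamma\subseteq\omega}\tr Q^{|\Gamma|}.
\]
All other cycles are treated as errors. Let $L$ and $K$ be large constants, chosen in Section~\ref{sec:defects}. Let $h=O(\log L)$ be the least positive integer with
\begin{equation}\label{eq:h}
\Delta L(d\lambda)^h\le\tfrac12.
\end{equation}

\begin{definition}\label{def:regions}
A cluster is \emph{large} if it has at least $L$ vertices, and \emph{small} otherwise. It is \emph{bad} if it has more than $\ell_0$ vertices and the subgraph of $G$ that it induces contains a cycle.

Add to $\omega$ every edge whose endpoints are both within distance $h$ of the union of the large clusters. The components of the resulting graph are called \emph{regions}. A region is \emph{huge} if it has more than $K\log n$ vertices. It is \emph{defective} if it is huge or contains a bad cluster. Put
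\[
\cV(\omega)=\sum_{R\text{ huge}}|R|,\qquad\cN(\omega)=\sum_{R\text{ defective}}\cyc(R).
\]
\end{definition}

By (G1), there is a constant $K'$ such that $\cyc(R)\le K'$ for every region $R$ that is not huge. Theorem~\ref{thm:main} follows from three lemmas.

\begin{lemma}\label{lem:defects}
The constants $L$ and $K$ can be chosen so that the following hold.
\begin{enumerate}[\upshape(a)]\setlength{\itemsep}{2pt}
\item For every $B>0$ there is $\eps>0$ such that $\E_\rho\exp(B\,\cN\,\one\{\cV\le\eps n\})=1+o(1)$.
\item For every $\eps>0$ there is $\delta_0>0$ such that $\hat\mu(\cV>\eps n\mid\sigma)\le e^{-cn}$ for all $\sigma\in\cS_{\delta_0}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:spins}
We have $D(\sigma\mid\omega)\le C\,\cL(\nu)+C\,\E_{\hat\nu}\cN$.
\end{lemma}

\begin{lemma}\label{lem:edges}
We have $\KL(\hat\nu_\omega\,\|\,\rho)\le C\,D(\sigma\mid\omega)+C\,\E_{\hat\nu}\cN$.
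\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first compare $W$ with $W_0$. By~\eqref{eq:small-sets}, a cluster that is not bad is a tree or has a single open cycle, which is short. It contributes equally to $W$ and $W_0$. Now consider a cluster whose open edges have cycle rank $r\ge1$. It contributes a factor in $[1,q^r]$ to $W_0$. Its factor in $W$ is at most $\|\kappa_1\|_\infty^r$. That factor is at least $\pi_1^{1-r}\ge1$, which is the term in which all its spins equal $1$. Hence $|\log(W/W_0)|\le C_1\cN$ for a constant $C_1$.

Let $F=D(\sigma\mid\omega)+\KL(\hat\nu_\omega\,\|\,\rho)$. The chain rule gives
\begin{equation}\label{eq:chain}
\KL(\nu\,\|\,\mu)=F-\E_{\hat\nu}\log\frac W{W_0}+\log\frac\cZ{\cZ_0}\le F+C_1\E_{\hat\nu}\cN+\log\frac\cZ{\cZ_0}.
\end{equation}
By Lemmas~\ref{lem:spins} and~\ref{lem:edges}, $F\le C_2\cL(\nu)+C_2\E_{\hat\nu}\cN$ for a constant $C_2$. Take $B=C_1+2C_2$, and then take $\eps$ and $\delta_0$ from Lemma~\ref{lem:defects}. Since $\cN\le\Delta n$, the first inequality of (E2) yields
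\[
\E_{\hat\nu}\cN\le\frac{\KL(\hat\nu_\omega\,\|\,\rho)+o(1)}B+\Delta n\,\hat\nu(\cV>\eps n)\le\frac F{2C_2}+\Delta n\,\nu(\cS_\delta^c)+o(1).
\]
Therefore both $F$ and $\E_{\hat\nu}\cN$ are at most $C\cL(\nu)+Cn\,\nu(\cS_\delta^c)+o(1)$. Finally, Lemma~\ref{lem:defects} gives
\[
(1-o(1))\,\mu(\cS_\delta)\le\hat\mu(\cV\le\eps n)=\frac{\cZ_0}\cZ\,\E_\rho\Big[\frac W{W_0}\one\{\cV\le\eps n\}\Big]\le(1+o(1))\frac{\cZ_0}\cZ.
\]
Substituting these bounds in~\eqref{eq:chain} proves the theorem.
\end{proof}

\subsection{Defects are rare: Proof of Lemma~\ref{lem:defects}}\label{sec:defects}

Let $\tau$ be the size of the cluster of the root of $\T$ under $\Pl$. Since $d\lambda<1$, it has an exponential tail. We first show that if $L$ is large, then for any $j$ vertices of $G$ or of $\T$,
\begin{equation}\label{eq:region-tail}
\Pl(\text{their regions contain at least $s$ vertices in total})\le C^je^{-cs}.
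\end{equation}

Declare the $j$ vertices active. For each active vertex, reveal its cluster. If that cluster is small, also reveal the clusters of all vertices within distance $h+1$ of it. Whenever a large cluster is revealed in either way, activate all vertices within distance $h$ of it.

When this stops, the union $U$ of the clusters of active vertices is a union of regions. To see this, let $xx'$ be an edge added in Definition~\ref{def:regions}, with $x\in U$. If the cluster of $x$ is large, then $x'$ is active. Otherwise, some large cluster is within distance $h$ of $x'$, and so within distance $h+1$ of $x$. That cluster was revealed, so again $x'$ is active.

Each active vertex makes at most $L\Delta^{h+2}$ requests to reveal a cluster. Given the past, the size of a newly revealed cluster is dominated by $\tau$. So the requests are dominated by a Galton--Watson process with $jL\Delta^{h+2}$ ancestors and offspring variable $L\Delta^{2h+3}\tau\one\{\tau\ge L\}$. This variable has an exponential tail. Its mean is $L^{O(1)}e^{-\Omega(L)}$, which is less than $1$ for large $L$. The number of revealed vertices is at most $L+1$ times the total progeny. This proves~\eqref{eq:region-tail}, and we now fix $L$.

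\begin{proof}[Proof of Lemma~\ref{lem:defects}]
If $\cV=s>0$, then $s>K\log n$ and there are at most $s/(K\log n)$ huge regions. Apply~\eqref{eq:region-tail} to one vertex from each. For $K$ large, a union bound gives
\[
\Pl(\cV=s)\le\sum_{j\le s/(K\log n)}(Cn)^je^{-cs}\le e^{-cs/2}.
\]
Thus $\El e^{c_0\cV}\le1+n^{-c}$ for some $c_0>0$.

Next let $N$ be the number of bad clusters. For a cycle $\Gamma$ and an edge $e\in\Gamma$, let $\cE_{\Gamma,e}$ be the increasing event that $\Gamma\setminus e$ is open and lies in a cluster with more than $\ell_0$ vertices. Its probability is at most $\min\{\lambda^{|\Gamma|-1},Ce^{-c\ell_0}\}$. Use the first bound when $|\Gamma|>\sqrt{\ell_0}$ and the second otherwise. Then (G2) gives
\[
\Sigma:=\sum_{\Gamma,e}\Pl(\cE_{\Gamma,e})\le e^{-c\sqrt{\ell_0}}.
\]
Every bad cluster witnesses one of these events, and different clusters give disjoint witnesses. By the van den Berg--Kesten inequality, $\El\binom Nj\le\Sigma^j/j!$. Hence $\El e^{aN}\le\exp((e^a-1)\Sigma)$ for all $a>0$.

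Applying (G1) to the union of the huge regions, we see that on the event $\{\cV\le\eps n\}$,
\[
\cN\le K'N+\frac\cV{K\log n}+\frac{C\cV}{\log(e/\eps)}.
\]
So for small $\eps$ we have $B\cN\one\{\cV\le\eps n\}\le X$, where $X=BK'N+c_0\cV/4$. By Cauchy--Schwarz, $\El e^{2X}\le1+e^{-c\sqrt{\ell_0}}$. Also $\cZ_0\ge1$, and since the short cycles are disjoint, (G2) gives $\El W_0^2\le\prod_\Gamma(1+q^2\lambda^{|\Gamma|})\le(\log n)^C$. A second use of Cauchy--Schwarz gives
\[
\E_\rho[e^X-1]\le(\El W_0^2)^{1/2}\,(\El[e^{2X}-1])^{1/2}=o(1),
\]
which proves (a).

For (b), use~\eqref{eq:region-tail} to choose $s$ so that the region of the root of $\T$ has at least $s$ vertices with probability less than $\eps/4$. This event depends on a bounded neighborhood of the root. So if $\delta_0$ is small and $\sigma\in\cS_{\delta_0}$, the number of vertices in regions of size at least $s$ has conditional mean at most $\eps n/2$. That number bounds $\cV$. Given $\sigma$, it is a function of independent edges, each of which changes it by $O(1)$. The bounded differences inequality completes the proof.
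\end{proof}

\subsection{Partial exposure: Proof of Lemma~\ref{lem:spins}}

We explore $\omega$ and give each edge a label $\zeta_e\in\{0,1,*\}$. The label $*$ means that $\omega_e$ was not examined. The exploration grows rooted trees one at a time, breadth first, using fixed orders on the vertices and edges. Each tree starts at the first vertex not yet reached.

Every reached vertex has a counter in $\{0,\dots,h-1\}$. The vertices with counter $0$ are grouped into \emph{pieces}, and the root of a tree starts a new piece. An unlabeled edge $uv$ at the current vertex $u$ is treated by the first of these rules that applies.
\begin{enumerate}\setlength{\itemsep}{2pt}
\item If $v$ has already been reached, set $\zeta_{uv}=*$ and call $uv$ a \emph{surplus} edge.
\item If $u$ lies in a piece that has fewer than $L$ vertices, set $\zeta_{uv}=\omega_{uv}$. If the edge is open, then $v$ becomes a child of $u$ and joins its piece.
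\item Otherwise set $\zeta_{uv}=*$ and make $v$ a child of $u$. The counter of $v$ is that of $u$ plus one, modulo $h$. If it is $0$, then $v$ starts a new piece.
\end{enumerate}

Edges between different trees have label $0$. A piece with $L$ vertices lies in a large cluster, so each tree lies in one region. The trees in a region $R$ have at most $\cyc(R)$ surplus edges in total.

Conditioning on $\zeta$ is the same as prescribing $\omega$ on the edges labeled $0$ or $1$. Summing~\eqref{eq:rep} over the other edges gives
\begin{equation}\label{eq:given-zeta}
\hat\mu(\sigma\mid\zeta)\propto\prod_v\pi_{\sigma_v}\prod_{uv\in E}\kappa_{\zeta_{uv}}(\sigma_u,\sigma_v)=\prod_{\text{trees }T}\mu_T(\sigma_T)\prod_{uv\text{ surplus}}\kappa_*(\sigma_u,\sigma_v).
\end{equation}
Here $\mu_T$ is the stationary Markov chain indexed by $T$ that uses $Q$ on edges labeled $1$ and $P$ on edges labeled $*$.

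Write $\mathrm{st}(v,u)$ for the number of starred edges on the tree path from $v$ to a descendant $u$. For every $\omega$, each tree has the following two properties.
\begin{enumerate}[(F1)]\setlength{\itemsep}{2pt}
\item Every downward path with $L$ edges contains a starred edge.
\item For all $v$ and $\ell$, the sum of $\lambda^{\mathrm{st}(v,u)}$ over the descendants $u$ that are $\ell$ levels below $v$ is at most $Ce^{-c\ell}$.
\end{enumerate}
Property (F1) holds because a piece has at most $L$ vertices. For (F2), define a \emph{cell} to be a piece together with the vertices of nonzero counter that hang from it before the next pieces begin. A cell has bounded size. It has at most $\Delta Ld^{h-1}$ child cells, each separated from its piece by $h$ starred edges. By~\eqref{eq:h}, the descendants of $v$ that lie $i$ cells below it have total weight at most $C2^{-i}$. A descendant $\ell$ levels below $v$ has $i\ge\ell/(L+h)-1$, and (F2) follows.

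For an integer $\ell$, split $V$ into a bounded number of classes so that vertices in the same class are at distance more than $2\ell+1$. Let $\cB_r$ be the union of the balls of radius $\ell$ around the vertices in class $r$. These sets do not depend on $\omega$.

\begin{lemma}\label{lem:tree}
There are constants $\ell$ and $C$ with the following property. For every labeled rooted subtree $T$ of $G$ that satisfies \textup{(F1)} and \textup{(F2)}, the measure $\mu_T$ satisfies the factorization
\[
D(\sigma_T)\le C\sum_rD(\sigma_T\mid\sigma_{T\setminus\cB_r}).
\]
\end{lemma}

We prove this in the next subsection.

\begin{proof}[Proof of Lemma~\ref{lem:spins}]
Fix $\zeta$. Delete from~\eqref{eq:given-zeta} the surplus factors of every tree that has more than $K'$ surplus edges, and normalize. The result is a product over trees, and each factor is a bounded perturbation of $\mu_T$. By (E3), it satisfies the factorization of Lemma~\ref{lem:tree} on all of $V$.

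The affected trees lie in huge regions, so at most $\cN$ factors were deleted. Since $\kappa_*$ is bounded above and below, restoring them changes each relative entropy by $O(\cN)$. Averaging over $\zeta$ gives
\[
D(\sigma\mid\zeta)\le C\sum_rD(\sigma\mid\sigma_{\cB_r^c},\zeta)+C\,\E_{\hat\nu}\cN.
\]
Now $D(\sigma,\omega)=D(\sigma,\zeta)=D(\sigma)$, and $\zeta$ is a function of $\omega$. Hence $D(\sigma\mid\omega)\le D(\sigma\mid\zeta)$, and
\[
D(\sigma\mid\sigma_{\cB_r^c},\zeta)=D(\sigma)-D(\sigma_{\cB_r^c},\zeta)\le D(\sigma\mid\sigma_{\cB_r^c}).
\]
Given $\sigma_{\cB_r^c}$, the Potts measure is a product over the balls of $\cB_r$. On each ball it is a bounded perturbation of the uniform measure. So (E1) and (E3) give
\[
D(\sigma\mid\sigma_{\cB_r^c})\le C\sum_jD(\sigma\mid\sigma_{\cB_r^c},\sigma_{I_j^c})\le C\,\cL(\nu).\qedhere
\]
\end{proof}

\subsection{Factorization on the exposed trees: Proof of Lemma~\ref{lem:tree}}

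We follow the scheme of~\cite{MSW}. We first show that a distant level almost never carries noticeable information about a spin. Then we sum over levels.

\medskip\noindent\textbf{Step 1: One vertex.} \
Fix $v\in T$ and condition on the spin of its parent, if it has one. Let $\mu'$ be the resulting law on the subtree of $v$. The nonzero probabilities $\mu'(\sigma_v=s)$ are bounded below by a constant. Let $Y$ be the spins $\ell$ levels below $v$, and put
\[
\psi_s(Y)=\mu'(\sigma_v=s\mid Y)-\mu'(\sigma_v=s).
\]
We claim that for all large $\ell$, with $c$ independent of $\ell$,
\begin{equation}\label{eq:posterior}
\mu'\big(|\psi_s|>e^{-c\ell}\big)\le e^{-c\ell^2}.
\end{equation}

For $u$ in the subtree of $v$ and at most $\ell$ levels below it, let $Y_u$ be the part of $Y$ in the subtree of $u$. Let $f_u(s)$ be the probability of the observed $Y_u$ for the chain started with spin $s$ at $u$. Put $o_u=\log(\max f_u/\min f_u)\in[0,\infty]$. By Bayes' rule, $|\psi_s|\le e^{o_v}-1$.

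The function $f_u$ is the product of $Qf_x$ or $Pf_x$ over the children $x$ of $u$. Applying $Q$ does not increase the oscillation $o$. Since $P$ has positive entries, Birkhoff's contraction theorem shows that applying $P$ reduces it to at most $\min\{C,\gamma o\}$, for some $\gamma<1$. This bound is increasing and subadditive in $o$. Together with (F1), it gives, for $L\le j\le\ell$,
\begin{equation}\label{eq:osc}
o_v\le C\gamma^{j/L}\sum_{u\ :\ j\text{ levels below }v}\min\{o_u,1\}.
\end{equation}

We may generate the chain by cutting each starred edge independently with probability $1-\lambda$, drawing a fresh spin from $\pi$ below each cut, and using $Q$ on all other edges. By (F2), for $u$ as in~\eqref{eq:osc}, the laws of $Y_u$ from different spins at $u$ are within total variation distance $\theta:=Ce^{-c(\ell-j)}$. So given $\sigma_u=s$, the mean of $|f_u(t)/f_u(s)-1|$ is at most $2\theta$ for every $t$. By Markov's inequality, $o_u>3\sqrt\theta$ has conditional probability at most $2q\sqrt\theta$.

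Take $j$ to be a small enough constant fraction of $\ell$ that $\Delta^j\le\theta^{-1/4}$. Given the spins $j$ levels below $v$, the variables $o_u$ are independent. The probability that $\ell$ or more of them exceed $3\sqrt\theta$ is therefore at most $(2q\theta^{1/4})^\ell\le e^{-c\ell^2}$. Outside this event,~\eqref{eq:osc} gives $o_v\le C\gamma^{j/L}(\ell+3\theta^{1/4})\le e^{-c\ell}$. This proves~\eqref{eq:posterior}.

The function $\psi_s$ has mean zero and is bounded by $1$. By~\eqref{eq:posterior}, $\E_{\mu'}\exp(c\ell^2\psi_s^2/2)\le2$, so $\log\E_{\mu'}e^{t\psi_s}\le Ct^2/\ell^2$ for all real $t$. Then (E2) gives $(\E_{\nu'}\psi_s)^2\le C\ell^{-2}D(Y)$ for every law $\nu'\ll\mu'$. Now write
\[
\nu'(\sigma_v=s)-\mu'(\sigma_v=s)=\E_{\nu'}\big[\nu'(\sigma_v=s\mid Y)-\mu'(\sigma_v=s\mid Y)\big]+\E_{\nu'}\psi_s.
\]
The last two inequalities of (E2) yield
\begin{equation}\label{eq:one-vertex}
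D(\sigma_v)\le C_0\,D(\sigma_v\mid Y)+\eta\,D(Y),\qquad\eta=C_0\ell^{-2},
\end{equation}
where $C_0$ does not depend on $\ell$. Fix $\ell$ large enough that $\eta(\ell+1)\le1/2$.

\medskip\noindent\textbf{Step 2: Summing over levels.} \
Inequality~\eqref{eq:one-vertex} is equivalent to the factorization
\[
(1-\eta)D(\sigma_v,Y)\le D(Y\mid\sigma_v)+(C_0-\eta)D(\sigma_v\mid Y),
\]
so it passes to products by (E3). Let $X_i$ be the spins at level $i$ of $T$, and put $D_i=D(X_i\mid X_{<i})$. Given $X_{<i}$, the subtrees rooted at level $i$ are independent under $\mu_T$. Therefore
\[
D_i\le C_0\,D(X_i\mid X_{<i},X_{i+\ell})+\eta\,D(X_{i+\ell}\mid X_{<i}).
\]
The last entropy is at most $D_i+\dots+D_{i+\ell}$. Summing over $i$ gives
\begin{equation}\label{eq:levels}
D(\sigma_T)=\sum_iD_i\le2C_0\sum_iD(X_i\mid X_{<i},X_{i+\ell}).
\end{equation}

Fix a residue $a$ modulo $\ell+1$. Let $U_a$ be the union of the slabs of levels $i,\dots,i+\ell-1$ over all $i\ge0$ with $i\equiv a$. Expand $D(\sigma_T\mid\sigma_{T\setminus U_a})$ by the chain rule, one slab at a time from the top. The Markov property and (E1) give
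\[
\sum_{i\equiv a}D(X_i\mid X_{<i},X_{i+\ell})\le D(\sigma_T\mid\sigma_{T\setminus U_a}).
\]
Given $\sigma_{T\setminus U_a}$, the components of $U_a$ in $T$ are independent. Each lies in the ball of radius $\ell$ around its top vertex, and so in some $\cB_r$. Grouping the components by $r$ and using (E1), we bound the right side by $\sum_rD(\sigma_T\mid\sigma_{T\setminus\cB_r})$. Summing over $a$ in~\eqref{eq:levels} completes the proof. \qed

\subsection{The entropy of the percolation: Proof of Lemma~\ref{lem:edges}}

The measure $\rho$ is a product over the short cycles and the remaining edges. Each factor is a bounded perturbation of independent percolation. By (E1) and (E3), $\KL(\hat\nu_\omega\,\|\,\rho)$ is at most a constant times the sum of its single-edge conditional entropies.

For a closed edge $e=uv$, put
\[
a_e=\E_{\hat\nu}[\kappa_1(\sigma_u,\sigma_v)\mid\omega],\qquad a_e^0=\frac{W_0(\omega\cup e)}{W_0(\omega)}\in[1,q].
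\]
From the conditional law of $\omega$ given $\sigma$, we get
\[
\frac{\hat\nu_\omega(\omega\cup e)}{\hat\nu_\omega(\omega)}=\frac\lambda{1-\lambda}\,a_e,\qquad\frac{\rho(\omega\cup e)}{\rho(\omega)}=\frac\lambda{1-\lambda}\,a_e^0.
\]
Since $a_e$ is bounded, the last inequality of (E2) gives
\begin{equation}\label{eq:odds}
\KL(\hat\nu_\omega\,\|\,\rho)\le C\,\E_{\hat\nu}\sum_{e\notin\omega}(a_e-a_e^0)^2.
\end{equation}

Fix $\omega$. Call a cluster \emph{cyclic} if it has an open cycle, and a \emph{tree cluster} otherwise. List the cyclic clusters first, then the large tree clusters in an order chosen below, and then the small tree clusters. Assign each closed edge to the later of the clusters containing its endpoints.

Call a closed edge \emph{regular} if it is assigned to a tree cluster $\cC$, and it either joins $\cC$ to another cluster or closes a short cycle inside $\cC$. Write $\sigma_{<\cC}$ for the spins of the earlier clusters. For a regular edge,
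\[
\E_{\hat\mu}[\kappa_1(\sigma_u,\sigma_v)\mid\omega,\sigma_{<\cC}]=a_e^0.
\]
Indeed, both sides equal $1$ in the first case, and both equal $\tr Q^{|\Gamma|}$ if the edge closes the cycle $\Gamma$. By Jensen's inequality and (E2),
\begin{equation}\label{eq:regular}
(a_e-a_e^0)^2\le C\,D^\omega(\sigma_\cC\mid\sigma_{<\cC}),
\end{equation}
where $D^\omega$ compares the two laws conditioned on this $\omega$. The entropies on the right sum over $\cC$ to at most $D^\omega(\sigma)$. So it suffices to choose the order in such a way that each cluster is assigned $O(1)$ regular edges, apart from at most $\cN$ exceptional edges in all.

A small tree cluster is assigned at most $\Delta L$ edges, and all of them are regular. Call the other closed edges \emph{heavy}. By~\eqref{eq:small-sets}, a closed edge cannot have both endpoints in cyclic clusters of size at most $\ell_0$. So a heavy edge has an endpoint in a large cluster, and it lies inside one region.

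Fix a region $R$ that contains $t$ tree clusters. Contract each cluster in $R$ to a node, and merge all the cyclic nodes into one. The closed edges inside $R$ form a connected multigraph on at least $t$ nodes. There are at most $e(R)-(|R|-t)$ of these edges, so the multigraph has cycle rank at most $\cyc(R)$. We can therefore set aside at most $\cyc(R)$ heavy edges so that the remaining heavy edges form a forest. Root this forest, using the merged node as a root if it exists, and order the large tree clusters with parents before children. Each is then assigned at most one forest edge, and that edge is regular.

Suppose $R$ is not defective. Then at most $K'$ edges were set aside, and they are regular as well. This is because every cluster in $R$ that induces a cycle has at most $\ell_0$ vertices. So no closed edge inside $R$ is assigned to a cyclic cluster, and a closed edge inside a tree cluster closes a short cycle.

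In the defective regions, at most $\cN$ edges were set aside. Each contributes $O(1)$ to~\eqref{eq:odds}. Summing~\eqref{eq:regular} over all other edges and averaging over $\omega$ proves the lemma. \qed

\section{Mixing at low temperatures}\label{sec:low}

Throughout this section $p>\pc$ and $y=y^*$. Given a random edge set $A$, let $\sigma$ be obtained by coloring its clusters independently and uniformly. Entropies are relative to~\eqref{eq:ES}, so
\begin{equation}\label{eq:loss}
D(\sigma\mid A)=0,\qquad D(A)=D(\sigma,A)=D(\sigma)+D(A\mid\sigma).
\end{equation}
Thus $D(A\mid\sigma)$ is the entropy lost in passing from $A$ to $\sigma$.

When $p\le\ps$, call $A$ \emph{$\eps$-sparse} if $|A|<(\mathsf e(p)-\eps)|E|$. When $p>\ps$, no configuration is called $\eps$-sparse. For every $\eps>0$,
\begin{equation}\label{eq:sparse}
\mu(A\text{ is $\eps$-sparse})\le e^{-cn}.
\end{equation}
To see this, choose $p'\in(\pc,p)$ with $\mathsf e(p')>\mathsf e(p)-\eps/2$, and put $t=\log w-\log(p'/(1-p'))$. The log-partition function is convex in $\log w$, so $\log\E_pe^{-t|A|}\le-t\,\E_{p'}|A|$. Now apply (T4) at $p'$ and Markov's inequality.

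\begin{theorem}\label{thm:loss}
For $p>\pc$ there are $C,\eps>0$ such that every random edge set $A$ satisfies
\[
D(A)\le C\,D(A\mid\sigma)+Cn\Pr(A\text{ is $\eps$-sparse})+o(1).
\]
\end{theorem}

Both low-temperature mixing bounds follow quickly.

\begin{proof}[Proof of Theorem~\ref{thm:SW}]
Let $H_t$ be the relative entropy of the law of $A_t$. From any initial state, $H_1=O(n)$. By data processing and~\eqref{eq:loss}, $H_{t+1}\le D(\sigma_t)=H_t-D(A_t\mid\sigma_t)$. No configuration is sparse when $p>\ps$, so Theorem~\ref{thm:loss} gives
\[
H_{t+1}\le(1-1/C)H_t+o(1).
\]
Hence $D(\sigma_t)\le H_t=o(1)$ for some $t=O(\log n)$. Pinsker's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RC}]
Write $A_{-e}$ for the configuration off the edge $e$. Under $\mu$, the edges are independent given $\sigma$. By (E1) and~\eqref{eq:loss},
\[
D(A\mid\sigma)\le\sum_e\big(D(A)-D(A_{-e},\sigma)\big)\le\sum_eD(A\mid A_{-e}).
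\]
Resampling $e$ lowers the relative entropy by $D(A\mid A_{-e})$. By convexity, one step of the dynamics lowers it by at least $D(A\mid\sigma)/|E|$.

The dynamics is monotone. So when $A_0=E$, the law of $A_t$ stochastically dominates $\mu$ for all $t$, and by~\eqref{eq:sparse} it is $\eps$-sparse with probability at most $e^{-cn}$. By Theorem~\ref{thm:loss}, its relative entropy satisfies
\[
H_{t+1}\le H_t-\frac{H_t-o(1)}{C|E|}.
\]
Since $H_0=O(n)$, we get $H_t=o(1)$ after $O(n\log n)$ steps.
\end{proof}

\subsection{Reduction to a single phase: Proof of Theorem~\ref{thm:loss}}

Fix $\delta\le\delta_0$ small enough that, in every $\sigma\in\cS_\delta$, color $1$ outnumbers each other color by more than $(\pi_1-\pi_2)n/2$. Let $\cS^*$ be the union of the $q$ disjoint images of $\cS_\delta$ under permutations of the colors. Partition $V$ into a bounded number $M$ of independent sets $I_j$, each of size at most $(\pi_1-\pi_2)n/4$.

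We need two lemmas. The first is a form of the spin/edge comparison of~\cite{BCPSV,BCCPSV}, and Appendix~\ref{app} gives a short proof.

\begin{lemma}\label{lem:comparison}
If $\nu$ is the law of $\sigma$, then $\cL(\nu)\le C\,D(A\mid\sigma)$.
\end{lemma}

\begin{lemma}\label{lem:find}
There are $C,\eps>0$ such that every random edge set $A$ satisfies
\[
\Pr(\sigma\notin\cS^*)\le\frac Cn\,D(A\mid\sigma)+\Pr(A\text{ is $\eps$-sparse})+\frac2{n^2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:loss}]
Let $\nu$ be the law of $\sigma$, and put $\alpha=1-\nu(\cS^*)$. Let $\chi(\sigma)$ be the most frequent color, with ties broken in favor of the color that appears first in the vertex order. Put $\nu^1=\nu(\cdot\mid\chi=1)$. Both $\nu$ and $\mu$ are invariant under permutations of the colors, so
\[
\KL(\nu^1\,\|\,\mu)=D(\sigma)+\log q,\qquad\mu(\cS_\delta)=\mu(\cS^*)/q,\qquad\nu^1(\cS_\delta^c)=\alpha.
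\]
If $\sigma\in\cS^*$, then no change to the spins in $I_j$ can alter $\chi$. By (E4) and symmetry,
\[
\cL(\nu^1)=\cL(\nu)+\sum_jH_\nu(\chi\mid\sigma_{I_j^c})\le\cL(\nu)+M\alpha\log q.
\]
Applying Theorem~\ref{thm:main} to $\nu^1$ therefore gives
\[
D(\sigma)+\log\mu(\cS^*)\le C\,\cL(\nu)+Cn\alpha+o(1).
\]
Lemma~\ref{lem:find} with $A\sim\mu$, together with~\eqref{eq:sparse}, shows that $\mu(\cS^*)=1-o(1)$. Now bound $\cL(\nu)$ by Lemma~\ref{lem:comparison}, bound $\alpha$ by Lemma~\ref{lem:find}, and use~\eqref{eq:loss}.
\end{proof}

\subsection{Finding the phase: Proof of Lemma~\ref{lem:find}}

We start with a large-deviation version of the argument in~\cite{AKN}.

\begin{lemma}\label{lem:AKN}
For every $\eta>0$ there are $s,c>0$ with the following property. Consider independent percolation with parameter $p$ on any subgraph of $G$. With probability at least $1-e^{-cn}$, at most $\eta n$ edges of the subgraph join two distinct clusters of size at least $s$.
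\end{lemma}

\begin{proof}
For $X\subseteq V$, let $Z(X)$ be the sum of $\one\{e\text{ open}\}-p$ over the edges of the subgraph that touch the clusters of $X$. Exploring these clusters one edge at a time exhibits $Z(X)$ as a stopped martingale. By Azuma's inequality, $\Pr(|Z(X)|\ge x)\le2e^{-x^2/(\Delta n)}$.

Suppose there are more than $\eta n$ edges as in the statement. Split the clusters of size at least $s$ into two groups so that at least half of these edges go between the groups. Let $X_1$ and $X_2$ consist of one vertex from each cluster in the respective group. The edges between the groups are closed, and they are exactly the edges counted in both $Z(X_1)$ and $Z(X_2)$. Thus
\[
Z(X_1\cup X_2)-Z(X_1)-Z(X_2)\ge p\eta n/2.
\]
So some set $X$ of size at most $n/s$ has $|Z(X)|\ge p\eta n/6$. There are at most $(es)^{n/s}$ such sets, and a union bound proves the lemma for large $s$.
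\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:find}]
Let $\cE_\eps$ be the set of edge configurations that are not $\eps$-sparse and satisfy $\Pr(\sigma\notin\cS^*\mid A)>n^{-2}$. We claim that for some $\eps>0$ and all large $n$,
\begin{equation}\label{eq:claim}
D(A\mid\sigma)\ge\eps n\qquad\text{for every law of $A$ supported on }\cE_\eps.
\end{equation}
This implies the lemma. Indeed, take any law of $A$ and put $\alpha=\Pr(A\in\cE_\eps)$. Conditioning on $\cE_\eps$ does not change the law of $\sigma$ given $A$. So (E4) gives $\alpha\eps n\le D(A\mid\sigma)+\alpha\log(e/\alpha)$, and hence $\alpha\le2D(A\mid\sigma)/(\eps n)+e^{1-\eps n/2}$.

Suppose that~\eqref{eq:claim} fails. Then along some sequence of graphs there are laws supported on $\cE_{\eps_n}$, with $\eps_n\to0$ and $D(A\mid\sigma)=o(n)$. Pass to a subsequence along which $(\sigma,A)$ has a local limit.

\medskip\noindent\textbf{Step 1: Conditional laws of the limit.} \
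For fixed $r$, let $A_{v,r}$ be the configuration in the ball of radius $r$ around $v$. Split these balls into boundedly many families of disjoint balls. By (E1),
\[
\sum_vD(A_{v,r}\mid\sigma)\le C_r\,D(A\mid\sigma)=o(n).
\]
So the limit has property (a) below. Property (b) holds on each finite graph and is a statement about local events, so it also passes to the limit.
\begin{enumerate}[(a)]\setlength{\itemsep}{2pt}
\item Given $\sigma$, the set $A$ is independent percolation with parameter $p$ on the monochromatic edges.
\item Given $A$ and all other spins, any finitely many finite clusters have independent uniform colors.
\end{enumerate}

\noindent\textbf{Step 2: All infinite clusters have the same color.} \
Fix $\eta>0$. Apply Lemma~\ref{lem:AKN} to the monochromatic subgraph, and transfer its conclusion by the first inequality of (E2), conditionally on $\sigma$. Since $D(A\mid\sigma)=o(n)$, with probability $1-o(1)$ at most $\eta n$ monochromatic edges join distinct clusters of size at least $s$. Given $A$, an edge between distinct clusters is monochromatic with probability $1/q$. So the expected number of all edges between such clusters is at most $(q\eta+o(1))n$. As $\eta$ is arbitrary, in the limit almost surely no edge joins two infinite clusters of different colors.

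Suppose that, with positive probability, the limit has infinite clusters of different colors. Take two such clusters at minimal distance. The interior vertices of the path between them lie in finite clusters. Give these finite clusters the color of the first infinite cluster, and then open every edge of the path except the last. By (b) and (a), the resulting event still has positive probability. This contradicts the previous paragraph.

\medskip\noindent\textbf{Step 3: The edge marginal is $\wired$.} \
In the limit, condition on all edges other than $uv$, and let $x$ be the probability that $uv$ is open. By (a), $x$ is $p$ times the conditional probability that $\sigma_u=\sigma_v$. If both endpoints lie in infinite clusters of the other edges, Step 2 gives $x=p$. Otherwise (b) gives $x=p(x+(1-x)/q)$, that is, $x=\hat p$. So the edge marginal is wired Gibbs.

If $p>\ps$, it equals $\wired$ by (T3). If $p\le\ps$, it is dominated by $\wired$, and its edge density is at least $\mathsf e(p)$ because $A$ is never $\eps_n$-sparse. So it equals $\wired$ in this case too.

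By (E4), our hypotheses survive conditioning $A$ on any event whose probability is bounded below. Apply what we have just proved after conditioning a given local frequency to be too high, or too low. It follows that $\emp(A)\to\wired$ in probability.

\medskip\noindent\textbf{Step 4: There is a single giant.} \
Here we use expansion, in the spirit of~\cite{MMS}. Fix $\eta>0$. By (T2), there is $r$ such that the root is within distance $r$ of an infinite cluster with $\wired$-probability more than $1-\eta$. Label each vertex of $G$ by a nearest cluster of size at least $s$, if there is one within distance $r$. Give each remaining vertex a label of its own. For large $n$, at most $\eta n$ vertices are of the second kind in expectation.

Consider adjacent vertices of the first kind that have different labels. There are then two distinct clusters of size at least $s$ within distance $r+1$ of either vertex. Given $A$, these clusters have different colors with probability $1-1/q$. By Step 2, the limiting density of such edges tends to $0$ as $s\to\infty$.

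So for large $s$ and then large $n$, the expected number of edges between different labels is at most $C\eta n$, with $C$ independent of $\eta$. By (G3), the label classes other than the largest have expected total size at most $C\eta n$. Hence the clusters of size at least $s$, other than the largest one, also have expected total size at most $C\eta n$.

\medskip\noindent\textbf{Step 5: The contradiction.} \
By Steps 3 and 4, there are configurations $A\in\cE_{\eps_n}$ for which $\emp(A)\to\wired$ and this total size is at most $2C\eta n$. Fix such an $A$ and condition on the color of its largest cluster. By symmetry, we may take this color to be $1$.

Obtain $\sigma'$ from $\sigma$ by giving color $1$ to every cluster of size at least $s$. Then $\sigma'$ and $\sigma$ differ on at most $2C\eta n$ vertices. The conditional mean of any local frequency of $\sigma'$ is a local statistic of $A$. By (T2), it is close to its value under $\m_{y^*}$ when $s$ and $n$ are large. The number of occurrences of a local pattern in $\sigma'$ depends on independent cluster colors, each of which changes it by $O(s)$. Take $\eta$ small and then $s$ large. The bounded differences inequality gives $\Pr(\sigma\notin\cS^*\mid A)\le e^{-cn}$, which contradicts $A\in\cE_{\eps_n}$.
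\end{proof}

\section{Mixing of the Potts Glauber dynamics for $p<\pu$}

\begin{proof}[Proof of Theorem~\ref{thm:Glauber}]
The lower bound is from~\cite{HS}. For the upper bound, take $y=1$, which is stable because $\pu\le\ps$. Put $\delta=\delta_0$, and partition $V$ into $M=\Delta+1$ independent sets.

Suppose that a sequence of laws has $\cL(\nu)=o(n)$. Fix $r\ge1$, and let $B_v$ be the ball of radius $r$ around $v$. Under $\mu$, the spins in $I_j$ are independent given $\sigma_{I_j^c}$. Using the Markov property and both parts of (E1), we get
\[
\sum_{v\in I_j}D(\sigma_v\mid\sigma_{B_v\setminus v})\le\sum_{v\in I_j}D(\sigma_{B_v\cap I_j}\mid\sigma_{I_j^c})\le C_r\,D(\sigma\mid\sigma_{I_j^c})=o(n).
\]
So every local limit has the Potts single-site conditional laws. It is therefore a Gibbs measure, and it equals $\m_1$ by (T1). Conditioning as in Step 3 above shows that $\emp(\sigma)\to\m_1$ in probability. In particular, $\nu(\cS_\delta)\to1$.

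It follows that for some $\eps>0$ and all large $n$, every law supported on $\cS_\delta^c$ has $\cL\ge\eps n$. By (E4), every law $\nu$ then satisfies
\[
\nu(\cS_\delta^c)\le\frac Cn\,\cL(\nu)+e^{-cn}.
\]
Taking $\nu=\mu$ gives $\mu(\cS_\delta)=1-o(1)$. Now Theorem~\ref{thm:main} and (E1) yield
\[
\KL(\nu\,\|\,\mu)\le C\,\cL(\nu)+o(1)\le C\sum_vD(\sigma_v\mid\sigma_{V\setminus v})+o(1).
\]
One Glauber step lowers the relative entropy by at least $1/n$ times the last sum. The initial relative entropy is $O(n)$, so it is $o(1)$ after $O(n\log n)$ steps.
\end{proof}

\appendix

\section{Deferred proofs}\label{app}

\begin{proof}[Proof of \textup{(E3)} and \textup{(E4)}]
For the product statement it suffices to treat two factors. Apply the factorization to each term of $D(X^1)+D(X^2\mid X^1)$, and then use (E1):
\[
D(X^1\mid Y_j^1)+D(X^2\mid X^1,Y_j^2)\le D(X^1\mid Y_j^1,Y_j^2)+D(X^2\mid X^1,Y_j^2)=D(X^1,X^2\mid Y_j^1,Y_j^2).
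\]
The perturbation statement is the Holley--Stroock argument. With $f=\nu/\mu$, we have
\[
D(X\mid Y)=\inf_{u=u(Y)>0}\E_\mu\big[f\log(f/u)-f+u\big].
\]
The right side is homogeneous in $f$, and its integrand is nonnegative. So multiplying $\mu$ by a density in $[1/b,b]$ changes it by a factor of at most $b$. Finally, (E4) follows by taking logarithms in the identity $\nu(X\mid Y,Z)=\nu(X\mid Y)/\nu(Z\mid Y)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
Property (G3) is due to Bollob\'as~\cite{Bollobas}. For the other two we use the configuration model, which is simple with probability bounded below. The expected number of cycles of length $k\ge3$ is
\[
\frac{(\Delta d)^k}{2k}\prod_{i=0}^{k-1}\frac{n-i}{\Delta n-2i-1}\le d^k.
\]
Markov's inequality and a union bound over $k$ give (G2).

Property (G1) is trivial for $|S|>n/e$. For $s\le n/e$ and $1\le j\le\Delta s$, the expected number of sets of size $s$ that span at least $s+j$ edges is at most
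\[
\binom ns2^{\Delta s}(Cs/n)^{s+j}\le C_1^s(s/n)^j.
\]
If $j>C_2s/\log(en/s)$, then $(s/n)^j\le e^{-C_2s/4}(s/n)^{1/2}$. Take the least such $j$ for each $s$. When $C_2$ is large, the sum over $s$ is $O(n^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comparison}]
Fix $I=I_j$ and condition on $\sigma_{I^c}$. For $v\in I$, let $A_v$ be the set of open edges at $v$. Under $\mu$, the pairs $(\sigma_v,A_v)$ and the remaining edges are independent.

Let $\mu_v$ be the law of one such pair, and let $\nu_v\ll\mu_v$ be arbitrary. Put $\xi^2=D(\sigma_v\mid A_v)+D(A_v\mid\sigma_v)$. For every color $s$, two applications of Pinsker's inequality give
\[
\nu_v(\sigma_v=s)\,\mu_v(A_v=\emptyset\mid\sigma_v=s)=\nu_v(A_v=\emptyset)\,\mu_v(\sigma_v=s\mid A_v=\emptyset)+O(\xi),
\]
because both products are within $O(\xi)$ of $\nu_v(\sigma_v=s,A_v=\emptyset)$. The conditional probability on the left is at least $(1-p)^\Delta$. Dividing by it shows that $\nu_v(\sigma_v=s)=a\,\mu_v(\sigma_v=s)+O(\xi)$, where $a$ does not depend on $s$. Summing over $s$ gives $a=1+O(\xi)$. By (E2), $D(\sigma_v)\le C\xi^2$, and so $D(\sigma_v,A_v)\le C\xi^2$.

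This is a factorization, and its analogue for the remaining edges is trivial. By (E3),
\[
D(\sigma\mid\sigma_{I^c})\le D(\sigma,A\mid\sigma_{I^c})\le C\,D(\sigma\mid A,\sigma_{I^c})+C\,D(A\mid\sigma).
\]
The first term on the right vanishes by~\eqref{eq:loss}. Summing over $j$ proves the lemma.
\end{proof}

\end{document}
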